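\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=.8in]{geometry}

\newcommand{\pf}{{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\mbox{\rule{1.2mm}{3mm}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator*{\FP}{FP}
\newcommand{\del}{\partial}
\newcommand{\zbar}{\overline{z}}
\newcommand{\cnum}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\disc}{\mathfrak{d}}
\newcommand{\err}{O(e^{-\epsilon t})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
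\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{condition}[thm]{Condition}

\begin{document}

\title{Asymptotic behaviour of the determinant of the Jacobi operator\\
for large-scale solutions of Hitchin's equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(E,\theta)$ be a Higgs bundle of degree $0$ and of any rank
on a compact Riemann surface of genus at least two,
whose spectral curve is smooth.
The harmonic metric of $(E,t\theta)$ determines a Laplace type operator
on $\End(E)$, the Jacobi operator of Hitchin's equation.
We determine the behaviour of its regularized determinant as $t\to\infty$.
Up to a constant independent of $(E,\theta)$,
it is asymptotic to the determinant of the scalar Laplacian
of the spectral curve multiplied by an explicit factor.
The relative error is exponentially small
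if the metric of the surface is flat around the branch points.
The estimates are locally uniform on the moduli space,
and no assumption on the ramification is needed.
\end{abstract}

\section{Introduction}

\subsection{Background}

Let $X$ be a compact Riemann surface of genus $g\geq 2$
with a conformal metric $g_X$.
In a holomorphic coordinate $z$, we write
$g_X=\rho|dz|^2$ and $dA=\rho\,d^2z$,
where $d^2z$ is the Lebesgue measure.
Let $\kappa$ denote the Gaussian curvature.
Let $\cM$ be the moduli space of stable Higgs bundles
of rank $r\geq 2$ and degree $0$ on $X$.
Each $(E,\theta)\in\cM$ has a harmonic metric $h$,
unique up to a constant \cite{Hitchin,s1}.
If $\theta=f\,dz$, and if $\nabla$ is the Chern connection,
the equation for $h$ is
\[
 [\nabla_z,\nabla_{\zbar}]+[f,f^{\ast}]=0.
\]
We set $\Theta=\ad f$, and consider the following operator on $\End(E)$:
\[
 \square=\rho^{-1}\bigl(-\nabla_z\nabla_{\zbar}+\Theta^{\ast}\Theta\bigr).
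\]
It is the Laplacian of the deformation complex of $(E,\theta)$ in degree $0$.
It is also the linearization of Hitchin's equation with respect to $h$,
that is, the Jacobi operator of the associated harmonic map.
Its kernel is $\cnum\id_E$.
By using the zeta regularized determinant, we obtain a smooth function on $\cM$:
\[
 \cT(E,\theta)=\log\frac{\det'\square}{\Area(X)}.
\]
On the locus $\theta=0$, it is the analytic torsion of $\End(E)$,
studied by Quillen \cite{Quillen} and Zograf-Takhtajan \cite{ZT}.
In four dimensions, the corresponding determinant for instantons
is the degree zero part of the hyperk\"ahler torsion
of Gerasimov-Kotov \cite{GK}.

We study $\cT$ at infinity of $\cM$.
Let $\cM'\subset\cM$ be the open subset where the spectral curve is smooth.
There are two basic questions for $(E,\theta)\in\cM'$.
\begin{description}
\item[Q1] What is the behaviour of $\cT(E,t\theta)$ as $t\to\infty$,
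 up to a term which tends to $0$?
 In particular, does it depend only on the spectral curve?
\item[Q2] Is the remaining term exponentially small?
\end{description}

The corresponding questions have been answered for other objects on $\cM'$.
The harmonic metrics $h_t$ of $(E,t\theta)$ converge exponentially
away from the branch points.
This is due to Mazzeo-Swoboda-Weiss-Witt \cite{MSWW} in rank two,
and to Fredrickson \cite{Fredrickson} and Mochizuki-Szab\'o \cite{MS}
in higher rank.
The Hitchin metric is exponentially close to the semi-flat metric;
see Mochizuki \cite{M-metric} and the earlier works cited there.
The operator $\square$ is a main tool in \cite{MSWW,Fredrickson,M-metric},
where its inverse and its first non-zero eigenvalue are estimated.
Its determinant depends on the whole spectrum,
and we know of no earlier result on {\bf Q1} or {\bf Q2}, even for $r=2$.

\begin{rem}
The general theorems on determinants with a large parameter do not apply.
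The expansion in {\rm\cite{BFK}} needs ellipticity with parameter,
whereas $\Theta$ has a kernel at every point
and $h_t$ degenerates at the branch points.
The theory of {\rm\cite{BL}} concerns the torsion of a complex.
By the K\"ahler identities,
the Laplacians of the deformation complex in degrees $0$ and $2$
are isomorphic, and hence $\det'\square$ cancels out of its torsion.
\hfill\qed
\end{rem}

\subsection{Main results}

\subsubsection{The limit formula}

Let $x=(E,\theta)\in\cM'$. We write $tx=(E,t\theta)$.
Let $\pi:\Sigma\to X$ be the spectral curve.
It is locally defined by $P(z,y)=\det(y-f)$.
Let $\lambda_1,\ldots,\lambda_r$ be the roots, and set
$\lambda_{ij}=\lambda_i-\lambda_j$.
We obtain the discriminant $\disc=\prod_{i\neq j}\lambda_{ij}$,
with the norm $\|\disc\|^2=\rho^{-r(r-1)}|\disc|^2$.
Its zero set $D(x)$ is the set of the branch points.
Because $dz/\del_yP$ is holomorphic and nowhere vanishing on $\Sigma$,
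\[
 g_{\Sigma}=\rho^{r}\,\bigl|dz/\del_yP\bigr|^2
\]
is a smooth metric of $\Sigma$.
Let $\square_{\Sigma}$ be one quarter of its non-negative Laplacian
on functions. We set
\begin{align*}
 \cW(x)&=\frac{1}{\pi}\int_X\sum_{i\neq j}|\lambda_{ij}|^2
 \Bigl(1-\log\frac{|\lambda_{ij}|^2}{\rho}\Bigr)d^2z,\\
 \cF(x)&=\cW(x)-\frac{r}{24\pi}\int_X\kappa\log\|\disc\|^2\,dA
 +\log\frac{\det'\square_{\Sigma}}{\Area(\Sigma,g_{\Sigma})}.
\end{align*}
They depend only on the spectral curve.
The term $\cW$ is the Coleman-Weinberg potential \cite{CW}
of the off-diagonal components of $\End(E)$.
The first main result answers {\bf Q1}.

\begin{thm}[Theorem \ref{thm;final}]
\label{thm;intro1}
There exists a constant $c$,
depending only on the Riemann surface $X$ and on $r$, such that
\[
 \lim_{t\to\infty}\bigl(\cT(tx)-\cF(tx)\bigr)=c
\]
uniformly for $x$ in any compact subset of $\cM'$.
\end{thm}

We do not evaluate the constant $c$.
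The dependence of $\cF(tx)$ on $t$ is explicit,
and we obtain the following expansion.

\begin{cor}
\label{cor;ray}
We set $A(x)=\frac{1}{\pi}\int_X\sum_{i\neq j}|\lambda_{ij}|^2d^2z$. Then,
\begin{multline*}
 \cT(tx)=-2A(x)\,t^2\log t+\cW(x)\,t^2-\frac{r^2(r-1)(g-1)}{3}\log t\\
 +\log\frac{\det'\square_{\Sigma}}{\Area(\Sigma,g_{\Sigma})}
 -\frac{r}{24\pi}\int_X\kappa\log\|\disc\|^2\,dA+c+o(1).
\end{multline*}
\end{cor}

\subsubsection{The order of the error}

The second main result answers {\bf Q2}.

\begin{thm}[Theorem \ref{thm;final}]
\label{thm;intro2}
Let $x_0\in\cM'$. Suppose that $g_X$ is flat around $D(x_0)$.
Then, there exist a neighbourhood $\cS$ of $x_0$ and $C,\epsilon>0$ such that
\[
 \bigl|\cT(tx)-\cF(tx)-c\bigr|\leq Ce^{-\epsilon t}
 \qquad(x\in\cS,\ t\geq 1).
\]
\end{thm}

The set $\cS$ may contain points where ramification points collide.
For a general $g_X$, Theorem \ref{thm;final} identifies the error
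up to an exponentially small term.
The flatness cannot be omitted (Remark \ref{rem;hyperbolic}).

\subsubsection{The method}

We prove that the differential of $\cT-\cF$ is exponentially small.
The derivative of $\cT$ is a regularized trace
involving the Green operator of $\square$.
We do not know the Green operator around the branch points,
and we avoid it as follows.

Over a disc, an infinitesimal deformation of $\Sigma$
is the differential of a holomorphic function $F(z,y)$.
Let $\Xi$ be the operator on $\End(E)$ given by the divided difference of $F$,
so that $\ad F(f)=\Xi\Theta$.
Then, the deformation of $\square$ has the form
\begin{equation}
\label{eq;idea}
 (\nabla_z\Xi)\circ\square-\square\circ(\Xi\nabla_z),
\end{equation}
where the products denote compositions of operators.
Hence, the disc contributes only a heat coefficient
and a term supported around its boundary.
The integral of the heat coefficient involves $h_t$,
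but we reduce it to a residue (\S\ref{section;disc}).
Away from the branch points,
we compare the Green operator with that of $\Sigma$ (\S\ref{section;green}).
The residues add up to the derivative of the second term of $\cF$.

We use the estimates for $h_t$ in \cite{MS}.
The local harmonic $1$-forms in \S\ref{subsection;harmonic}
are due to Mochizuki \cite{M-metric},
who used them to reduce the Hitchin metric to boundary integrals
following an idea of Dumas-Neitzke \cite{DN}.
The identity (\ref{eq;idea}) is a variant of the recursion operator
of the linearized self-duality equations \cite{MW}.
The appearance of Schwarzian derivatives
in the variation of scalar determinants is classical; see \cite{Fay}.

\section{Preliminaries}

\subsection{Functions of the Higgs field}

We set $V=\End(E)$.
Let $\cR$ be the zero divisor of $\del_yP$ on $\Sigma$,
i.e., the ramification divisor.
Sums over $\cR$ are counted with multiplicities.
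A prime denotes the derivative in $z$ along the sheets,
and $\del_0$ denotes the partial derivative in $z$.
Because $g_{\Sigma}$ is smooth, $1/\del_yP(\lambda_i)$ and $\lambda_i'$
are locally square integrable on $X$.

Over a disc, any holomorphic function on $\Sigma$ is
a polynomial $F(z,y)$ in $y$ with holomorphic coefficients.
It induces a holomorphic section $F(f)$ of $V$.
For a holomorphic function $K(z,y_1,y_2)$,
we obtain an operator on $V$, also denoted by $K$,
by substituting the left and right multiplications by $f$
for $y_1$ and $y_2$.
For example, $\Theta=y_1-y_2$.
If $K$ is symmetric in $y_1,y_2$,
the bilinear form $\tr(K(u_1)u_2)$ is symmetric.
We set $K_{ij}=K(z,\lambda_i,\lambda_j)$
and $\del_kK=\del K/\del y_k$ $(k=1,2)$.
The divided difference
$F^{[1]}=(F(z,y_1)-F(z,y_2))/(y_1-y_2)$ satisfies
\begin{equation}
\label{eq;calculus}
 \ad F(f)=F^{[1]}\Theta,
 \qquad
 \nabla_z\bigl(F(f)\bigr)=(\del_0F)(f)+F^{[1]}(\nabla_zf).
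\end{equation}

On $X\setminus D(x)$, we have $V=V^0\oplus V^{\perp}$,
the kernel and the image of $\Theta$.
We identify sections of $V^0$ with functions on $\Sigma$.
Locally, $V^{\perp}$ is the sum of line bundles $V_{ij}$ $(i\neq j)$
on which $\Theta=\lambda_{ij}$.

\subsection{Large-scale solutions}

\subsubsection{Setting}
\label{subsection;setting}

Fix $x_0\in\cM'$.
For each $p\in D(x_0)$, take a coordinate $z$ centred at $p$.
For a small $\delta>0$ and $0<s\leq 8$, we set
$X_p(s)=\{|z|<s\delta\}$ and $X^{\circ}(s)=X\setminus\bigcup_pX_p(s)$.
We choose $\delta$, and then a compact connected neighbourhood $\cS$ of $x_0$,
such that the discs $X_p(8)$ are disjoint
and the following holds for any $x\in\cS$.
\begin{itemize}
\item $D(x)\subset\bigcup_pX_p(1)$, and the components of
 $\pi^{-1}(X_p(s))$ $(1\leq s\leq 8)$ are discs.
\item For some constants $k_p$, the function $y+k_pz$ embeds
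 $\pi^{-1}(X_p(8))$ into $\cnum$.
\end{itemize}
This is possible because $\Sigma$ is smooth:
for generic $k_p$, the function $y+k_pz$ is a local coordinate
at each point of $\pi^{-1}(p)$ for $x_0$,
and it separates these points.

Let $\chi=\chi_p$ be a smooth function with values in $[0,1]$,
equal to $1$ on $X_p(5)$ and supported in $X_p(6)$.
For a holomorphic function $\varphi$ on the annulus,
we set $\Res\varphi=\frac{1}{2\pi\sqrt{-1}}\oint_{|z|=6\delta}\varphi\,dz$.
Then,
\begin{equation}
\label{eq;res}
 \int(\del_{\zbar}\chi)\,\varphi\,d^2z=-\pi\Res\varphi.
\end{equation}

Below, $\nabla$, $\ast$ and the norms are taken with respect to
the harmonic metric $h_t$ of $tx$, unless otherwise stated.
We continue to write $\theta=f\,dz$ and $\Theta=\ad f$.
The operator for $tx$ is $\square=\rho^{-1}L$, where
\begin{equation}
\label{eq;L}
 L=-\nabla_z\nabla_{\zbar}+t^2\Theta^{\ast}\Theta
  =-\nabla_{\zbar}\nabla_z+t^2\Theta\Theta^{\ast}.
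\end{equation}
The second equality is Hitchin's equation.
All estimates are for large $t$, and they are uniform in $x\in\cS$.
For a section, $\err$ means that for each $\ell$
its covariant derivatives up to order $\ell$
are dominated by $Ce^{-\epsilon t}$ for some $C,\epsilon>0$.

\subsubsection{Known estimates}

\begin{thm}[Mochizuki-Szab\'o \cite{MS}]
\label{thm;MS}
\mbox{}
\begin{enumerate}
\item We have $|\nabla^{\ell}\theta|\leq C(\ell)t^{\ell}$ on $X$ for any $\ell\geq 0$.
\item There exist flat metrics $h_{\infty}$ of $E_{|X\setminus D(x)}$,
 depending smoothly on $x$,
 for which the eigen decomposition of $\theta$ is orthogonal,
 such that the suitably normalized $h_t$ satisfy
 $h_t=h_{\infty}\cdot(\id+\err)$ on $X^{\circ}(2)$.
\hfill\qed
\end{enumerate}
\end{thm}

The second claim is \cite[Theorem 1.8]{MS}.
It is based on the estimates in \cite{s2,Decouple}.
By \cite[Proposition 4.1]{MS},
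a bound for the characteristic polynomial of a harmonic bundle on a disc
gives interior bounds for all Sobolev norms of the Higgs field.
We obtain the first claim by applying it in the coordinate $tz$.

Let $L_{\infty}$ and $\square_{\infty}$ be defined by (\ref{eq;L})
with $h_{\infty}$ in place of $h_t$.
Then, $L_{\infty}$ is $-\del_z\del_{\zbar}$ on $V^0$,
and $-\del_z\del_{\zbar}+t^2|\lambda_{ij}|^2$ in a flat frame of $V_{ij}$.

\subsection{Determinants}

Let $\Pi$ be the orthogonal projection onto $\cnum\id$.
It sends $u$ to the mean value of $r^{-1}\tr u$, times $\id$.
We define the powers of $\square$ to be $0$ on $\cnum\id$,
and set $G=\square^{-1}$.
For a differential operator $B$, we set
\[
 \Lambda(B)=\FP_{s=0}\Tr\bigl(\rho^{-1}B\,\square^{-1-s}\bigr),
\]
where $\FP$ denotes the constant term of the Laurent expansion.
We use two standard facts \cite{RS,BGV}.
In a family with kernels of constant dimension,
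the derivative of $\log\det'\square$ is
$\FP_{s=0}\Tr(\dot{\square}\,\square^{-1-s})$.
For an endomorphism $b$ of $V$, we have
\begin{equation}
\label{eq;heat}
 \Tr(b\,\square^{-s})_{|s=0}
 =\frac{1}{\pi}\int_X\tr\Bigl(b\Bigl(\frac{\kappa}{12}
 -\frac{t^2}{2\rho}\{\Theta,\Theta^{\ast}\}\Bigr)\Bigr)dA-\Tr(b\Pi),
\end{equation}
where $\{\cdot,\cdot\}$ is the anticommutator.
The scalar case of (\ref{eq;heat}) gives Polyakov's formula:
if $\log g_{\Sigma}$ varies with velocity $\sigma$,
the last term of $\cF$ varies with velocity
$-\frac{1}{12\pi}\int_{\Sigma}\sigma\kappa_{\Sigma}\,dA_{\Sigma}$.
Note that $\kappa_{\Sigma}\,dA_{\Sigma}=r\,\pi^{\ast}(\kappa\,dA)$.

We consider the following measures on $X$, which are independent of $g_X$:
\[
 \mu_{tx}=t^2\Bigl(\tr(ff^{\ast})-\sum_i|\lambda_i|^2\Bigr)d^2z\geq 0,
 \qquad
 \nu_{tx}=\mu_{tx}-\frac{\pi}{24}\sum_{q\in\cR}\delta_{\pi(q)}.
\]

\begin{lem}
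\label{lem;conformal}
If $g_X$ is replaced with $e^{\sigma}g_X$,
then $\cT(tx)-\cF(tx)$ increases by $\frac{2r}{\pi}\int_X\sigma\,d\nu_{tx}$.
\end{lem}
\pf
It is enough to prove the infinitesimal version.
We set $I=\int_X\sigma\kappa\,dA$.
We have
$\tr(\Theta^{\ast}\Theta)-\sum|\lambda_{ij}|^2
=2r(\tr(ff^{\ast})-\sum|\lambda_i|^2)$.
By (\ref{eq;heat}), the variation of $\cT-\cW$ is
$-\frac{r^2}{12\pi}I+\frac{2r}{\pi}\int\sigma\,d\mu_{tx}$.
The variation of $\kappa\,dA$ is $-2\del_z\del_{\zbar}\sigma\,d^2z$.
By the Poincar\'e-Lelong formula,
the variation of $\int\kappa\log\|\disc\|^2dA$ is
$-2\pi\sum_{q\in\cR}\sigma(\pi(q))-2r(r-1)I$.
The variation of the last term of $\cF$ is $-\frac{r^3}{12\pi}I$.
The multiples of $I$ cancel, and we obtain the claim.
\hfill\qed

\vspace{.1in}
Because of the lemma, we shall mainly work under the following condition.
\begin{condition}
\label{condition;flat}
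We have $\rho=1$ on each $X_p(8)$.
\hfill\qed
\end{condition}

\section{Green operators of large-scale solutions}
\label{section;green}

In this section, we assume Condition \ref{condition;flat}.

\subsection{The first eigenvalue}

The following is essentially contained in \cite{M-metric}.
We include a proof.

\begin{lem}
\label{lem;gap}
The non-zero eigenvalues of $\square$ have a positive lower bound
independent of $t$.
For any $\ell$, there exists $m$ such that
$\|Gu\|_{C^{\ell}}\leq Ct^m\|u\|_{C^{\ell}}$.
\end{lem}
\pf
Let $u$ be orthogonal to $\id$, and set $e=\langle\square u,u\rangle$.
By (\ref{eq;L}), $\|\nabla u\|^2+t^2\|\Theta u\|^2\leq Ce$.
On $X^{\circ}(2)$, we compare $h_t$ with $h_{\infty}$.
We obtain that the squares of the $L^2$-norms of $u^{\perp}$ and $du^0$
on $X^{\circ}(2)$ are dominated by $C(e+e^{-\epsilon t}\|u\|^2)$.
Because $\pi^{-1}(X^{\circ}(2))$ is connected,
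the same bound holds for $u-k\id$ on $X^{\circ}(2)$ for some constant $k$.
By the Kato inequality and the Poincar\'e inequality for $|u-k\id|$ on $X$,
it holds for $u-k\id$ on $X$.
Because $\|u\|\leq\|u-k\id\|$, we obtain the first claim.

If we multiply $g_X$ by $t^2$,
the curvature and the potential of the operator
are bounded with all derivatives by Theorem \ref{thm;MS}.
Hence, the second claim follows from the interior elliptic estimates.
\hfill\qed

\subsection{Comparison with the spectral curve}

\subsubsection{Lifts of functions}
\label{subsection;lift}

By (\ref{eq;L}), we have $LF(f)=0$ and $LF(f)^{\ast}=0$
for any local holomorphic function $F$ on $\Sigma$.
Let $u$ be a smooth function on $\Sigma$ such that
$\del_z\del_{\zbar}u$ is a constant $k$ over each $X_p(4)$.
We can write $u=F_1+\overline{F_2}+k|z|^2$ there,
with holomorphic $F_1$ and $F_2$.
Their coefficients on $X_p(3)$ can be bounded by $C(\sup|u|+|k|)$,
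by Lagrange interpolation on a circle and the maximum principle.
Let $\chi_0$ be equal to $1$ on each $X_p(2)$
and supported in $\bigcup X_p(3)$.
We define a section of $V$ by
\[
 \widehat{u}=\chi_0\bigl(F_1(f)+F_2(f)^{\ast}+k|z|^2\id\bigr)+(1-\chi_0)u.
\]
We have $\square\widehat{u}=-k\id$ on $X_p(2)$.
By Theorem \ref{thm;MS},
$\widehat{u}=u+\err(\sup|u|+|k|)$ on $X^{\circ}(2)$.

\subsubsection{The decoupled Green operator}

Let $\psi(z_1,z_2)$ be a cut-off function on $X\times X$,
equal to $1$ around the diagonal and with a sufficiently small support.
We define an operator $G_{\infty}$ on sections supported in $X^{\circ}(4)$.
On $V^0$, it is the Green operator of $\Sigma$
for the measure $\pi^{\ast}dA$.
Namely, $G_{\infty}u$ is the function with mean value $0$ such that
$-\rho^{-1}\del_z\del_{\zbar}G_{\infty}u=u-\Pi u$.
On $V_{ij}$, in a flat frame, its kernel with respect to $dA$ is
\[
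 \psi(z_1,z_2)\cdot\frac{2}{\pi}K_0\bigl(2t|w_{ij}(z_1)-w_{ij}(z_2)|\bigr),
 \qquad dw_{ij}=\lambda_{ij}\,dz.
\]
Here, $K_0$ is the modified Bessel function.
Without $\psi$, it is a fundamental solution of $L_{\infty}$.
Because $K_0$ decays exponentially,
$\square_{\infty}G_{\infty}$ and $G_{\infty}\square_{\infty}$
equal $1-\Pi$ up to smooth kernels which are $\err$.

\begin{lem}
\label{lem;green}
There exists $m$ such that, for any $u$ supported in $X^{\circ}(4)$,
the $C^2$-norm of $Gu-G_{\infty}u$ on $X^{\circ}(5)$ modulo $\cnum\id$
is dominated by $Ce^{-\epsilon t}\|u\|_{C^m}$.
\end{lem}
\pf
We set $u_1=\widehat{G_{\infty}u^0}+G_{\infty}u^{\perp}$.
The second term is supported in $X^{\circ}(3)$.
We have $\square u_1=u-\Pi u$ on each $X_p(2)$.
On $X^{\circ}(2)$, the same equality holds
up to $Ce^{-\epsilon t}\|u\|_{C^m}$ in the $C^2$-norm.
We apply $G$ and use Lemma \ref{lem;gap}.
\hfill\qed

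\subsection{Regularized traces}

\subsubsection{A comparison}

We recall the heat parametrix \cite[Chapter 2]{BGV}.
For a fixed large $n$, it is
\[
 H_{\tau}=\psi\cdot\frac{e^{-d(z_1,z_2)^2/\tau}}{\pi\tau}
 \sum_{j=0}^{n}\tau^j\Phi_j(z_1,z_2).
\]
The $\Phi_j$ are obtained from the coefficients of $\square$
by parallel transport, differentiation, and integration along geodesics.
We set $Q=\int_0^1H_{\tau}\,d\tau$.
Then, $\square Q=1-R$, where the kernel of $R$ is of class $C^m$
for any given $m$ if $n$ is large.
We have $G-Q=GR-\Pi Q$.

Let $B$ be a differential operator of order at most $2$ with $B(\id)=0$.
The heat kernel differs from $H_{\tau}$ by a high power of $\tau$.
Hence, the Mellin transform gives
\begin{equation}
\label{eq;Lambda}
 \Lambda(B)=\FP_{s=0}\frac{1}{\Gamma(1+s)}
 \int_0^1\tau^s\Tr(\rho^{-1}BH_{\tau})\,d\tau
 +\Tr\bigl(\rho^{-1}B(G-Q)\bigr),
\end{equation}
where $\Tr$ is the integral of the trace of the kernel over the diagonal.
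If $B$ is supported in $X^{\circ}(5)$,
we define $\Lambda_{\infty}(B)$ by the same formula
with $G_{\infty}$ and the parametrix of $\square_{\infty}$.

\begin{prop}
\label{prop;trace}
There exists $m$ such that $|\Lambda(B)|\leq Ct^m\|B\|_{C^m}$,
where $\|B\|_{C^m}$ is the norm of the coefficients.
If $B$ is supported in $X^{\circ}(5)$, we have
$|\Lambda(B)-\Lambda_{\infty}(B)|\leq Ce^{-\epsilon t}\|B\|_{C^m}$.
\end{prop}
\pf
By Theorem \ref{thm;MS},
the $\Phi_j$ and their derivatives have bounds polynomial in $t$.
Over $X^{\circ}(4)$, they differ from those for $\square_{\infty}$ by $\err$.
The same holds for the $C^m$-norm of $R(\cdot,z_2)$.
The first term of (\ref{eq;Lambda}) is the integral of
a universal expression, bilinear in the coefficients of $B$
and the jets of the $\Phi_j$ on the diagonal.
Hence, it satisfies both estimates.

The second term is $\Tr(\rho^{-1}BGR)$.
Lemma \ref{lem;gap}, applied to $R(\cdot,z_2)$, gives the first estimate.
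If $z_2\in X^{\circ}(5)$, then $R(\cdot,z_2)$ is supported in $X^{\circ}(4)$.
By Lemma \ref{lem;gap} and Lemma \ref{lem;green},
we may replace $GR$ with $G_{\infty}R_{\infty}$.
The latter is $G_{\infty}-Q_{\infty}+\Pi Q_{\infty}$
up to an exponentially small kernel.
\hfill\qed

\subsubsection{Computation in the decoupled case}

Let $\gamma$ be the Euler constant,
and let $\Sch(w)=(w''/w')'-\frac12(w''/w')^2$ be the Schwarzian derivative.

\begin{lem}
\label{lem;scalar}
For a scalar operator $\rho^{-1}(-\del_z\del_{\zbar}+\text{\rm potential})$
with Green kernel $G$, the right hand side of {\rm(\ref{eq;Lambda})}
is given as follows.
\begin{enumerate}
\item If $B$ is a function $b$, it is $\int b\,G^{\rm reg}\,d^2z$, where
 $G^{\rm reg}=\lim_{z_1\to z_2}\bigl(G+\frac{1}{\pi}\log d(z_1,z_2)^2\bigr)
 +\frac{2\gamma}{\pi}$.
\item Suppose $\rho=1$ around the support of $b$, and
 $G=G_0\log|z_1-z_2|^2+G_1$ with smooth $G_0$ and $G_1$.
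 If $B=\del_z\circ b\circ\del_z$, it is
 $-\int b\,(\del_{z_1}\del_{z_2}G_1)_{|z_1=z_2}\,d^2z$.
\end{enumerate}
\end{lem}
\pf
We have
$\int_0^1\tau^{j-1}e^{-\xi/\tau}d\tau=\alpha_j(\xi)+\beta_j\xi^j\log\xi$,
where $\alpha_j$ is entire, $\alpha_0(0)=-\gamma$, $\beta_0=-1$,
and $\alpha_j(0)=1/j$ for $j\geq 1$.
In the first case, the first term of (\ref{eq;Lambda}) has the density
$\frac{b}{\pi}\bigl(\gamma+\sum_{j\geq 1}\Phi_j/j\bigr)$.
The claim follows.

In the second case, $\Phi_0=1$.
A holomorphic derivative of a smooth function of $|z_1-z_2|^2$
vanishes on the diagonal.
Hence, the first term of (\ref{eq;Lambda}) has the density
$-\frac{b}{\pi}\sum_{j\geq 1}\del_{z_1}\del_{z_2}\Phi_j/j$.
It cancels the contribution of
$\frac{1}{\pi}\sum\alpha_j\Phi_j$ to the second term.
The logarithmic part of $G-Q$ vanishes to high order on the diagonal,
because $G-Q$ is of class $C^m$ in $z_1$.
\hfill\qed

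\vspace{.1in}
On the $i$-th sheet over the annulus $X_p(7)\setminus X_p(4)$,
let $w_i$ be a local primitive of $dz/\del_yP(\lambda_i)$.
It is a flat coordinate for $g_{\Sigma}$.
We add $\frac{1}{\pi}\log|w_i(z_1)-w_i(z_2)|^2$ to the Green kernel of $\Sigma$,
apply $\del_{z_1}\del_{z_2}$, and restrict to the diagonal.
Let $\omega_i(z)$ denote the result.
It is independent of the measure used to define the Green kernel,
because a change of the measure adds only functions of one variable.
For a symmetric polynomial $\Xi(z,y_1,y_2)$, we set
\[
 \mathsf{s}_p=\sum_{i\neq j}\Xi_{ij}\Sch(w_{ij})+\sum_i\Xi_{ii}\Sch(w_i),
 \qquad
 \Omega_p=\int(\del_{\zbar}\chi)\sum_i\Xi_{ii}\,\omega_i\,d^2z.
\]

\begin{cor}
\label{cor;decoupled}
Let $b$ be a section of $V^0$ supported in $X^{\circ}(5)$.
With $\nabla$ and $\ast$ taken for $h_{\infty}$, the following holds.
\begin{gather}
\label{eq;odd}
 \Lambda_{\infty}(\nabla_z\circ\ad b)
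 =\Lambda_{\infty}(\ad b\circ\nabla_{\zbar})=0,\\
\label{eq;mass}
 \Lambda_{\infty}(\Theta^{\ast}\ad b)
 =-\frac{1}{\pi}\int_X\sum_{i\neq j}\overline{\lambda_{ij}}\,(b_i-b_j)
 \log\frac{t^2|\lambda_{ij}|^2}{\rho}\,d^2z,\\
\label{eq;stress}
 \Lambda_{\infty}\bigl(-\nabla_z\circ(\del_{\zbar}\chi)\Xi\circ\nabla_z\bigr)
 =\frac{1}{6}\Res\mathsf{s}_p+\Omega_p.
\end{gather}
Here, $b$ is the coefficient of a $1$-form of the appropriate type.
\end{cor}
\pf
The operators in (\ref{eq;odd}) do not contribute on $V^0$.
Their contributions on $V_{ij}$ and $V_{ji}$ are opposite.
Recall that
$\frac{2}{\pi}K_0(2|w|)=-\frac{1}{\pi}I_0(2|w|)\log|w|^2+\varphi(|w|^2)$,
where $I_0(2|w|)$ and $\varphi$ are entire in $|w|^2$,
$I_0(0)=1$ and $\varphi(0)=-2\gamma/\pi$.
Lemma \ref{lem;scalar} gives (\ref{eq;mass}).
On the diagonal,
\[
 \del_{z_1}\del_{z_2}\log\frac{w(z_1)-w(z_2)}{z_1-z_2}=\frac16\Sch(w),
\]
and the multiples of $\overline{w(z_1)-w(z_2)}$ do not contribute.
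Hence, $\del_{z_1}\del_{z_2}G_1$ is $-\frac{1}{6\pi}\Sch(w_{ij})$ on $V_{ij}$,
and $-\frac{1}{6\pi}\Sch(w_i)+\omega_i$ on the $i$-th sheet.
We obtain (\ref{eq;stress}) from (\ref{eq;res}).
\hfill\qed

\section{Some integrals around the branch points}
\label{section;disc}

In this section, we fix $p$, and $g_X$ plays no role.
Polynomials in $y$ have holomorphic coefficients on $X_p(8)$,
locally bounded uniformly in $x$.

\subsection{Reduction to residues}

We set $N=\nabla_zf$.
Let $M=\varphi(f)+K(N)$ for holomorphic functions $\varphi$ and $K$.
We define
\[
 \cE(M)=t^2\int\chi\cdot
 \Bigl(\tr(Mf^{\ast})_{h_t}-\tr(Mf^{\ast})_{h_{\infty}}\Bigr)d^2z.
\]
The subscript indicates the metric used for $N$ and $f^{\ast}$.
For $h_{\infty}$, the section $N$ is diagonal with entries $\lambda_i'$,
and hence the second term is integrable.

\begin{lem}
\label{lem;exact}
Let $J(z,y)$ and $K(z,y_1,y_2)$ be holomorphic around the spectrum,
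with $K$ symmetric. Then,
\[
 \cE\bigl(\nabla_z(J(f))\bigr)=\err,
 \qquad
 \cE\bigl(\Theta^2K(N)\bigr)=-\frac{\pi}{2}\Res\sum_iK_{ii}\lambda_i'^2+\err.
\]
\end{lem}
\pf
Because $\nabla_zf^{\ast}=0$, we have
$\tr(\nabla_z(J(f))f^{\ast})=\del_z\tr(J(f)f^{\ast})$ for both metrics.
Integration by parts moves the integral to the support of $\del_z\chi$,
where Theorem \ref{thm;MS} applies.

Hitchin's equation gives
$\nabla_{\zbar}N=t^2[[f,f^{\ast}],f]=-t^2\Theta^2f^{\ast}$.
Hence, for $h_t$,
\[
 \del_{\zbar}\tr\bigl(K(N)N\bigr)=-2t^2\tr\bigl(\Theta^2K(N)f^{\ast}\bigr).
\]
For $h_{\infty}$, we have $\Theta^2K(N)=0$.
We obtain the second claim by integration by parts and (\ref{eq;res}).
\hfill\qed

\begin{prop}
\label{prop;excess}
Let $\varphi(z,y)$ and $S(z,y)$ be polynomials in $y$.
With the sums taken over the part of $\cR$ above $X_p(1)$, we have
\begin{align}
\label{eq;excess1}
 \cE\bigl(\varphi(f)\bigr)&=\frac{\pi}{24}\sum_{q}\del_y\varphi(q)+\err,\\
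\label{eq;excess2}
 \cE\bigl(\{S(f),N\}\bigr)&=-\frac{\pi}{12}\sum_{q}\del_0S(q)
 -\frac{\pi}{12}\Res\sum_i\lambda_i'^2\,\del_y^2S(\lambda_i)+\err.
\end{align}
\end{prop}
\pf
A symmetric function which vanishes on $y_1=y_2$
is divisible by $(y_1-y_2)^2$.

Let us prove (\ref{eq;excess1}).
We may replace $f$ with $f+k_pz$ and $\varphi$ with $\varphi(z,y-k_pz)$.
Indeed, the metrics are unchanged,
and $\tr\varphi(f)$ is independent of the metric.
By the choice in \S\ref{subsection;setting},
$\Sigma$ is then the graph $z=Z(y)$ of a holomorphic function
on a union of simply connected domains.
We have $Z(f)=z\id$, and hence $Z^{[1]}(N)=\id$.
We set $\varphi_1(y)=\varphi(Z(y),y)$. Then,
\[
 \varphi(f)=K(N),\qquad
 K=\tfrac12\bigl(\varphi_1(y_1)+\varphi_1(y_2)\bigr)Z^{[1]}.
\]
Let $J(y)$ be a primitive of $\varphi_1Z_y$,
where the subscript denotes the derivative.
By the Taylor expansion at $(y_1+y_2)/2$,
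\[
 K=J^{[1]}+(y_1-y_2)^2K_2,\qquad
 K_2(y,y)=\tfrac{1}{12}\bigl(\varphi_{1,yy}Z_y-\varphi_{1,y}Z_{yy}\bigr).
\]
We have $J^{[1]}(N)=\nabla_z(J(f))$ and $\lambda_i'=1/Z_y$.
By Lemma \ref{lem;exact}, up to $\err$,
\[
 \cE(\varphi(f))=-\frac{\pi}{24}\cdot\frac{1}{2\pi\sqrt{-1}}
 \oint\Bigl(\varphi_{1,yy}-\varphi_{1,y}\frac{Z_{yy}}{Z_y}\Bigr)dy
 =\frac{\pi}{24}\sum_q\varphi_{1,y}(q).
\]
At the zeros of $Z_y$, we have $\varphi_{1,y}=\del_y\varphi$.

To prove (\ref{eq;excess2}), let $J$ be a polynomial with $\del_yJ=2S$.
We have $S(y_1)+S(y_2)=J^{[1]}+(y_1-y_2)^2K_2$,
where $K_2(y,y)=\frac16\del_y^2S$.
By (\ref{eq;calculus}),
\[
 \{S(f),N\}=\nabla_z(J(f))-(\del_0J)(f)+\Theta^2K_2(N).
\]
We apply Lemma \ref{lem;exact} and (\ref{eq;excess1}).
\hfill\qed

\begin{cor}
\label{cor;measure}
For any continuous function $\sigma$ on $X$,
we have $\int\sigma\,d\nu_{tx}\to 0$ as $t\to\infty$,
uniformly on compact subsets of $\cM'$.
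\end{cor}
\pf
By (\ref{eq;excess1}) with $\varphi=y$,
we have $\int\chi\,d\nu_{tx}=\err$.
The measure $\mu_{tx}$ is non-negative, and it is $\err$ on $X^{\circ}(2)$.
If the oscillation of $\sigma$ on each $X_p(8)$ is less than $\eta$,
we obtain $|\int\sigma\,d\nu_{tx}|\leq C\eta+\err$ for $x\in\cS$,
where $C$ depends only on $r$ and $g$.
For any $\eta>0$, a compact subset is covered by finitely many such $\cS$.
\hfill\qed

\begin{rem}
For rotationally symmetric solutions on $\cnum$,
the case $\varphi=y$ is a Pohozaev identity;
compare the regulated norm of the Higgs field in {\rm\cite{FN}}.
\hfill\qed
\end{rem}

\subsection{The integral of the heat coefficient}

Let $F(z,y)$ be a polynomial in $y$, and set $\Xi=F^{[1]}$.
We define
\[
 S(z,y)=\sum_j\Xi(z,y,\lambda_j),\qquad
 U(z,y)=\sum_j\Xi(z,y,\lambda_j)\lambda_j'.
\]
They have holomorphic coefficients,
because $\sum_j\lambda_j^k\lambda_j'$ is holomorphic for any $k\geq 0$.
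We set $\ell_{ij}=\lambda_{ij}'/\lambda_{ij}$ and
$m_i=\sum_{j\neq i}\ell_{ij}=(\log\del_yP(\lambda_i))'$.
We also set
\[
 \mathsf{a}_p=\sum_i\Bigl(m_i\,(\del_0S+\del_yU)(\lambda_i)
 +\lambda_i'^2\,\del_y^2S(\lambda_i)\Bigr).
\]

\begin{prop}
\label{prop;anomaly}
The following holds:
\[
 -\frac{t^2}{2\pi}\int
 \tr\bigl([\nabla_z,\chi\Xi]\{\Theta,\Theta^{\ast}\}\bigr)d^2z
 =-\frac{t^2}{\pi}\int\sum_{i\neq j}\del_z(\chi\Xi_{ij})|\lambda_{ij}|^2d^2z
 -\frac{1}{12}\Res\mathsf{a}_p+\err.
\]
\end{prop}
\pf
The integral on the right is the value of the left hand side for $h_{\infty}$.
We study the difference of the values for $h_t$ and $h_{\infty}$.
The term containing $\del_z\chi$ contributes $\err$.
Because $\Xi$ and $\Theta$ commute,
\[
 \tr\bigl([\nabla_z,\Xi]\{\Theta,\Theta^{\ast}\}\bigr)
 =2\del_z\tr(\Xi\Theta\Theta^{\ast})
 -\tr\bigl(\{\Xi,\ad N\}\ad f^{\ast}\bigr).
\]
The first term contributes $\err$ by integration by parts.
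The trace of $u\mapsto u_1uu_2$ on $V$ is $\tr(u_1)\tr(u_2)$,
and $\tr(f^kN)=\sum_j\lambda_j^k\lambda_j'$.
By the symmetry of $\Xi$, we obtain
\[
 \tr\bigl(\{\Xi,\ad N\}\ad f^{\ast}\bigr)
 =2\tr\Bigl(\bigl(\{S(f),N\}-2U(f)\bigr)f^{\ast}\Bigr).
\]
Hence, the difference is $\frac{1}{\pi}\cE(\{S(f),N\}-2U(f))+\err$.
We apply Proposition \ref{prop;excess},
and note that $\sum_q\varphi(q)=\Res\sum_im_i\varphi(\lambda_i)$
for any holomorphic $\varphi$.
\hfill\qed

\subsection{An identity of residues}

We set $\dot\lambda_i=F(z,\lambda_i)'$ and
$\dot\lambda_{ij}=\dot\lambda_i-\dot\lambda_j$, and define
\[
 \mathsf{e}_p=\sum_{i\neq j}
 \frac{\dot\lambda_{ij}}{\lambda_{ij}}\,(\ell_{ij}+m_i).
\]

\begin{lem}
\label{lem;residue}
We have $\Res(2\mathsf{s}_p+\mathsf{e}_p-\mathsf{a}_p)=0$.
\end{lem}
\pf
We compute modulo derivatives of single-valued functions on the annulus.
We have
\[
 \dot\lambda_{ij}/\lambda_{ij}=\Xi_{ij}'+\Xi_{ij}\ell_{ij},\qquad
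 2\Sch(w_{ij})=2\ell_{ij}'-\ell_{ij}^2,\qquad
 2\Sch(w_i)=-2m_i'-m_i^2.
\]
Hence,
\[
 2\mathsf{s}_p+\mathsf{e}_p\equiv-\sum_{i\neq j}\Xi_{ij}'\ell_{ij}
 +\sum_im_i\Bigl(2\Xi_{ii}'
 +\sum_{j\neq i}\bigl(\Xi_{ij}'+(\Xi_{ij}-\Xi_{ii})\ell_{ij}\bigr)\Bigr).
\]
A divided difference satisfies
\[
 \Xi_{ii}-\Xi_{ij}=\lambda_{ij}(\del_1\Xi)_{ij},\qquad
 \del_1\Xi-\del_2\Xi=(y_1-y_2)\,\del_1\del_2\Xi.
\]
By the first equality, for $j\neq i$,
\[
 \Xi_{ij}'+(\Xi_{ij}-\Xi_{ii})\ell_{ij}
 =(\del_0\Xi)_{ij}+(\del_1\Xi+\del_2\Xi)_{ij}\lambda_j'.
\]
For $j=i$, the right hand side is $\Xi_{ii}'$.
Its sum over all $j$ is $(\del_0S+\del_yU)(\lambda_i)$.
Therefore,
\[
 2\mathsf{s}_p+\mathsf{e}_p-\mathsf{a}_p\equiv
 \sum_{i\neq j}\bigl(\lambda_{ij}(\del_1\Xi)_{ij}\bigr)'\ell_{ij}
 -\sum_{i,j}(\del_1^2\Xi)_{ij}\lambda_i'^2.
\]
We expand the first sum,
and symmetrize the term $(\del_1\Xi)_{ij}\lambda_{ij}'^2/\lambda_{ij}$
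by using the second equality.
Omitting the subscript $ij$ of the derivatives of $\Xi$, we obtain
\begin{multline*}
 \sum_{i,j}\Bigl(\tfrac12\del_1\del_2\Xi\,\lambda_{ij}'^2
 +\bigl(\del_0\del_1\Xi+\del_1^2\Xi\,\lambda_i'
 +\del_1\del_2\Xi\,\lambda_j'\bigr)\lambda_{ij}'
 -\del_1^2\Xi\,\lambda_i'^2\Bigr)\\
 =\sum_{i,j}\bigl(\del_0\del_1\Xi\,\lambda_{ij}'
 -\del_1^2\Xi\,\lambda_i'\lambda_j'\bigr).
\end{multline*}
It is holomorphic on the disc, and hence it has no residue.
\hfill\qed

\section{The determinant on the moduli space}

\subsection{The derivative of the determinant}

\subsubsection{Statement}

Let $t_{\ast}$ denote the differential of $x\mapsto tx$.
We fix a Hermitian metric of $\cM'$.

\begin{thm}
\label{thm;derivative}
Suppose Condition {\rm\ref{condition;flat}}.
For any $x\in\cS$ and any $v\in T_x\cM'$ with $|v|\leq 1$, we have
$\del(\cT-\cF)(t_{\ast}v)=\err$.
\end{thm}

The proof occupies the rest of this subsection.
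Let a dot denote the holomorphic derivative in the direction $v$.
Then, $\dot\lambda\,dz=-\dot{P}\,dz/\del_yP$
is a holomorphic $1$-form on $\Sigma$.
Over each $X_p(8)$, it is $dF$ for a polynomial $F=F_p$.
We set $\Xi=F^{[1]}$, and use the notation in \S\ref{section;disc}.
The auxiliary objects below solve linear problems in a compact smooth family,
and we choose them with bounds uniform in $x$ and $v$.

\subsubsection{Harmonic representatives}
\label{subsection;harmonic}

We write a $V$-valued $1$-form $b\,d\zbar+\phi\,dz$ as $(b,\phi)$.
We set
\[
 D''u=(\nabla_{\zbar}u,\,t\Theta u),\qquad
 D'u=(t\Theta^{\ast}u,\,\nabla_zu),\qquad
 D^{\ast}(b,\phi)=\rho^{-1}(-\nabla_zb+t\Theta^{\ast}\phi).
\]
We have $D^{\ast}D''=\square$ and $D^{\ast}D'=0$ on sections.
A cocycle is a form satisfying $\nabla_{\zbar}\phi=t\Theta b$.
The tangent space $T_{tx}\cM$ consists of the cocycles modulo the image of $D''$.
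Each class has a unique harmonic representative $a=(b,\phi)$,
characterized by $D^{\ast}a=0$.
It is the variation of $(\nabla_{\zbar},tf)$ in a unitary gauge \cite{Hitchin}.
The variation of $L$ is the sum of
\[
 L_a=-\nabla_z\circ\ad b+t\,\Theta^{\ast}\ad\phi
\]
and its adjoint. Hence, $\del\cT([a])=\Lambda(L_a)$.
We define $L_a$ by the same formula for any $1$-form $a$.
Note that $L_a(\id)=0$.

\begin{lem}
\label{lem;representative}
We set $\phi_0=\dot\lambda-\sum_p\del_z(\chi F)$.
There exist polynomials $H=H_p$ and a $(0,1)$-form $b_0$ on $\Sigma$
supported over $X^{\circ}(5)$, independent of $t$,
such that the harmonic representative of $t_{\ast}v$ is
\[
 \sum_p\Bigl(D'\bigl(t\chi F(f)\bigr)+D''\bigl(\chi H(f)^{\ast}\bigr)\Bigr)
 +(b_0,t\phi_0)+\err.
\]
\end{lem}
\pf
Let $(b,\phi)$ be a cocycle for $x$ representing $v$.
Then, $(b,t\phi)$ represents $t_{\ast}v$,
and the $V^0$-part of $\phi$ is $\dot\lambda$.
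Fix a holomorphic frame of $E$ on each $X_p(8)$.
By adding a coboundary, we may assume $b=0$ on $X_p(7)$.
Then, $\phi$ is holomorphic there,
and $\tr\bigl((\phi-\del_z(F(f)))f^k\bigr)=0$ for any $k$.
Because $\Sigma$ is smooth, $f$ is regular at every point.
Hence, $\Theta$ has constant rank,
and its image is the annihilator of the powers of $f$.
By adding another coboundary,
we may assume that $b=0$ and $\phi=\del_z(F(f))$ around the closure of $X_p(6)$.

Write $\nabla_z=\del_z+\alpha_t$ in the frame,
and set $\xi_t=-\Xi(\alpha_t)$.
We have $\del_{\zbar}\alpha_t=t^2[f,f^{\ast}]$.
By (\ref{eq;calculus}), we obtain
$\Theta\xi_t=[\alpha_t,F(f)]$ and $\del_{\zbar}\xi_t=t^2[f^{\ast},F(f)]$.
Namely,
\[
 (0,t\phi)+D''\xi_t=D'(tF(f)).
\]
Let $\xi_{\infty}$ be defined in the same way from $h_{\infty}$.
It is holomorphic away from $D(x)$,
and $\phi+\Theta\xi_{\infty}=\dot\lambda$.
We set $\eta=-\Theta^{-1}\phi^{\perp}$,
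so that $\phi+\Theta\eta=\dot\lambda$.
We consider the cocycle
\[
 a_1=(b,t\phi)+D''\Bigl(\sum_p\chi\xi_t+\bigl(1-\sum_p\chi\bigr)\eta\Bigr).
\]
It equals $D'(tF(f))$ on $X_p(5)$.
On $X^{\circ}(2)$, it is $(b_1,t\dot\lambda)+\err$,
where $b_1$ is obtained by replacing $\xi_t$ with $\xi_{\infty}$.
The form $b_1$ is independent of $t$ and supported in $X^{\circ}(5)$.
The cocycle condition gives $\Theta b_1=0$.
Hence, $b_1$ is a $(0,1)$-form on $\Sigma$.

Take a function $u$ on $\Sigma$ such that $\beta=b_1+\del_{\zbar}u$
is anti-holomorphic.
Over $X_p(8)$, we write $\beta=\del_{\zbar}\overline{H}$
with a holomorphic $H$.
Then, $u-\overline{H}$ is holomorphic over $X_p(5)$,
and we obtain the lift $\widehat{u}$ as in \S\ref{subsection;lift}.
The cocycle $a_2=a_1+D''\widehat{u}$ satisfies
\[
 a_2=D'(tF(f))+D''(H(f)^{\ast})\ \text{ on }X_p(2),
 \qquad
 a_2=(\beta,t\dot\lambda)+\err\ \text{ on }X^{\circ}(2).
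\]
Hence, $D^{\ast}a_2=\err$.
By Lemma \ref{lem;gap}, the harmonic representative
$a_2-D''GD^{\ast}a_2$ is $a_2+\err$.
It has the desired form with
$b_0=\beta-\sum_p\del_{\zbar}(\chi\overline{H})$.
\hfill\qed

\subsubsection{Two operator identities}

In the following lemma, all products are compositions of operators,
except for $(\del_{\zbar}\chi)$ and $(\del_z\chi)$, which are functions.

\begin{lem}
\label{lem;commutator}
We set $\Psi=\ad(H(f)^{\ast})$. Then,
\begin{align*}
 L_{D'(t\chi F(f))}&=\nabla_z\chi\Xi L-L\chi\Xi\nabla_z
 -\nabla_z(\del_{\zbar}\chi)\Xi\nabla_z,\\
 L_{D''(\chi H(f)^{\ast})}&=L\chi\Psi-\chi\Psi L+(\del_z\chi)\Psi\nabla_{\zbar}.
\end{align*}
\end{lem}
\pf
We have $\ad F(f)=\Xi\Theta=\Theta\Xi$ and $[\nabla_z,\Theta^{\ast}]=0$.
By using both expressions in (\ref{eq;L}), we obtain
\begin{align*}
 L_{D'(t\chi F(f))}
 &=-t^2\nabla_z[\Theta^{\ast},\chi\Xi\Theta]
  +t^2\Theta^{\ast}[\nabla_z,\chi\Xi\Theta]
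 =t^2\nabla_z\chi\Xi\Theta\Theta^{\ast}-t^2\Theta^{\ast}\Theta\chi\Xi\nabla_z\\
 &=\nabla_z\chi\Xi(L+\nabla_{\zbar}\nabla_z)
 -(L+\nabla_z\nabla_{\zbar})\chi\Xi\nabla_z.
\end{align*}
Because $\Xi$ is holomorphic, the first claim follows.
The second operator is
$-\nabla_z[\nabla_{\zbar},\chi\Psi]+t^2\Theta^{\ast}[\Theta,\chi\Psi]$.
The claim follows because $\Psi$ commutes with $\nabla_z$ and $\Theta^{\ast}$.
\hfill\qed

\subsubsection{The derivative of $\cT$}

\begin{prop}
\label{prop;dT}
We have
\[
 \del(\cT-\cW)(t_{\ast}v)
 =\sum_p\Bigl(\Omega_p-\frac{1}{12}\Res\mathsf{e}_p\Bigr)+\err.
\]
\end{prop}
\pf
We apply $a\mapsto\Lambda(L_a)$ to each term in Lemma \ref{lem;representative}.
The error term contributes $\err$ by Proposition \ref{prop;trace}.
By the same proposition, for an operator supported in $X^{\circ}(5)$,
we may replace $h_t$ with $h_{\infty}$ and $\Lambda$ with $\Lambda_{\infty}$.

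The commutator $[L,\chi\Psi]$ contributes $0$.
By Lemma \ref{lem;commutator} and (\ref{eq;odd}),
the terms containing $H$ and $b_0$ contribute $\err$.

Recall that $L=\square$ on $X_p(8)$.
By the cyclicity of the trace,
\[
 \Lambda(\nabla_z\chi\Xi L-L\chi\Xi\nabla_z)
 =\Tr\bigl([\nabla_z,\chi\Xi]\,\square^{-s}\bigr)_{|s=0}.
\]
We have $\Tr([\nabla_z,\chi\Xi]\Pi)=0$,
because it is a multiple of $\int\del_z(\chi\tr\Xi(\id))\,d^2z$.
By (\ref{eq;heat}), we obtain
the left hand side of Proposition \ref{prop;anomaly}.
The remaining terms are given by (\ref{eq;stress}) and (\ref{eq;mass}).
Up to $\err$, we obtain
\begin{multline}
\label{eq;sum}
 \del\cT(t_{\ast}v)=
 \sum_p\Bigl(\Omega_p+\frac{1}{12}\Res(2\mathsf{s}_p-\mathsf{a}_p)
 -\frac{t^2}{\pi}\int\sum_{i\neq j}\del_z(\chi\Xi_{ij})|\lambda_{ij}|^2d^2z\Bigr)\\
 -\frac{t^2}{\pi}\int_X\sum_{i\neq j}\overline{\lambda_{ij}}
 \Bigl(\dot\lambda_{ij}-\sum_p\del_z(\chi\Xi_{ij}\lambda_{ij})\Bigr)
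 \log\frac{t^2|\lambda_{ij}|^2}{\rho}\,d^2z.
\end{multline}
The two integrals containing $\Xi$ cancel.
Indeed, by integration by parts,
\[
 \int\sum_{i\neq j}\overline{\lambda_{ij}}\,\del_z(\chi\Xi_{ij}\lambda_{ij})
 \log(t^2|\lambda_{ij}|^2)\,d^2z
 =-\int\sum_{i\neq j}\chi\Xi_{ij}\lambda_{ij}'\overline{\lambda_{ij}}\,d^2z
 =\int\sum_{i\neq j}\del_z(\chi\Xi_{ij})|\lambda_{ij}|^2d^2z.
\]
The branch points give no boundary terms,
because the differentiated functions are bounded.
The integral containing $\dot\lambda_{ij}$ is $\del\cW(t_{\ast}v)$.
Here, we may differentiate $\cW$ under the integral sign,
because $|y|^2(1-\log|y|^2)$ is of class $C^1$
and the $\dot\lambda_i$ are bounded in $L^2$ uniformly in $x$.
Finally, we apply Lemma \ref{lem;residue}.
\hfill\qed

\subsubsection{The derivative of $\cF$}

We set $I=\int_X\kappa\,(\dot\disc/\disc)\,dA$.
The integrand vanishes on the discs $X_p(8)$.
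The derivative of the second term of $\cF$ is $-\frac{r}{24\pi}I$.

\begin{lem}
\label{lem;global}
We have $\sum_p\Res\mathsf{e}_p=-\frac{r}{2\pi}I$.
\end{lem}
\pf
On $X\setminus D(x)$, we have the global $(1,0)$-form $\varpi\,dz$, where
\[
 \varpi=\sum_{i\neq j}\frac{\dot\lambda_{ij}}{\lambda_{ij}}\,
 \del_z\log\frac{|\lambda_{ij}|^2\,|\del_yP(\lambda_i)|^2}{\rho^{r}}.
\]
It equals $\mathsf{e}_p$ on $X_p(8)$,
and $\del_{\zbar}\varpi=\frac{r}{2}\kappa\rho\,\dot\disc/\disc$.
We apply the Stokes formula to $(1-\sum_p\chi)\varpi\,dz$,
and use (\ref{eq;res}).
\hfill\qed

\begin{lem}
\label{lem;spectral}
The derivative of the last term of $\cF$ in the direction $t_{\ast}v$ is
$\sum_p\Omega_p+\frac{r}{12\pi}I$.
\end{lem}
\pf
The scaling by $t$ multiplies $g_{\Sigma}$ by a constant.
By Polyakov's formula, we may assume $t=1$.
Let $\Sigma_{\zeta}$ be a holomorphic family tangent to the image of $v$.
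We have $\dot\lambda=\del_0F+\lambda'\del_yF$.
Hence, the holomorphic vector field
$\del_{\zeta}-(\del_yF)\del_z+(\del_0F)\del_y$ over $X_p(8)$
is tangent to the family at $\zeta=0$.
By using $\chi$, we patch it with the lift of $\del_{\zeta}$ preserving $\pi$.
We obtain a smooth trivialization of the family to first order,
in which $z$ moves with velocity $-\chi\Xi_{ii}$ on the $i$-th sheet.

The variation of $g_{\Sigma}$ has a conformal part $\sigma$
and a Beltrami coefficient $-(\del_{\zbar}\chi)\Xi_{ii}$.
We have $\kappa_{\Sigma}=0$ over $X_p(8)$,
and $\sigma=-\sum_{j\neq i}\dot\lambda_{ij}/\lambda_{ij}$ over $X^{\circ}(6)$.
By Polyakov's formula, the conformal part contributes $\frac{r}{12\pi}I$.
In the flat coordinate $w=w_i$, a Beltrami coefficient $b$
changes $-\del_w\del_{\overline{w}}$ by $\del_w\circ b\circ\del_w$.
By Lemma \ref{lem;scalar}, it contributes
$\int(\del_{\zbar}\chi)\Xi_{ii}\,\omega_i\,d^2z$ on each sheet.
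\hfill\qed

\vspace{.1in}
By Proposition \ref{prop;dT} and Lemma \ref{lem;global},
\[
 \del(\cT-\cW)(t_{\ast}v)=\sum_p\Omega_p+\frac{r}{24\pi}I+\err.
\]
By Lemma \ref{lem;spectral}, the right hand side is
$\del(\cF-\cW)(t_{\ast}v)+\err$.
The proof of Theorem \ref{thm;derivative} is completed.
\hfill\qed

\subsection{The asymptotic formula}

The following theorem contains
Theorem \ref{thm;intro1} and Theorem \ref{thm;intro2}.

\begin{thm}
\label{thm;final}
There exists a constant $c$, depending only on $X$ and $r$,
with the following property.
Let $g_X$ be any conformal metric, and let $x_0\in\cM'$.
Let $\sigma$ be a smooth function such that
$e^{-\sigma}g_X$ is flat around $D(x_0)$.
Then, uniformly for $x$ in a neighbourhood of $x_0$,
\begin{equation}
\label{eq;final}
 \cT(tx)=\cF(tx)+c+\frac{2r}{\pi}\int_X\sigma\,d\nu_{tx}+\err.
\end{equation}
The integral tends to $0$ uniformly.
\end{thm}
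\pf
First, suppose $\sigma=0$.
We choose flat coordinates so that Condition \ref{condition;flat} holds.
We apply Theorem \ref{thm;derivative} to the generator of the scaling,
and obtain $t\frac{d}{dt}(\cT-\cF)(tx)=\err$.
Hence, $(\cT-\cF)(tx)$ converges exponentially to a limit $c(x)$.
By Theorem \ref{thm;derivative} for the other directions,
$c(x)$ is constant around $x_0$.

For a general $\sigma$, Lemma \ref{lem;conformal} gives (\ref{eq;final})
with this constant.
By Corollary \ref{cor;measure}, the integral tends to $0$.
Therefore, the limit $c(x)$ exists for any $g_X$ and any $x\in\cM'$,
it is independent of $g_X$, and it is locally constant.
The space $\cM'$ is fibred over a Zariski open subset of a vector space,
and each fibre is a component of the Picard variety of $\Sigma$ \cite{BNR}.
Hence, $\cM'$ is connected, and $c(x)$ is constant.
\hfill\qed

\vspace{.1in}
Let us deduce Corollary \ref{cor;ray}.
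We have $\cW(tx)=t^2\cW(x)-2A(x)t^2\log t$.
The scaling multiplies $\disc$ by $t^{r(r-1)}$, and $g_{\Sigma}$ by $t^{-2(r-1)}$.
By the Gauss-Bonnet formula and Polyakov's formula,
the second and the third terms of $\cF$ change by
$\frac13r^2(r-1)(g-1)\log t$ and $-\frac23r^2(r-1)(g-1)\log t$, respectively.
\hfill\qed

\begin{rem}
\label{rem;hyperbolic}
Suppose that $\kappa=-1$.
Around each $p\in D(x_0)$, we may assume $\rho=(1-|z|^2/4)^{-2}$
and take $\sigma=\log\rho\geq|z|^2/2$.
The measure $\mu_{tx_0}$ has density $O(t^2)$ by Theorem {\rm\ref{thm;MS}},
and its mass around $p$ is at least $\pi/24+o(1)$.
Hence, a fixed portion of the mass lies outside
a disc of radius comparable to $t^{-1}$.
By {\rm(\ref{eq;final})}, we obtain
$\cT(tx_0)-\cF(tx_0)-c\geq Ct^{-2}$ for large $t$ with some $C>0$.
Thus, the answer to {\bf Q2} is negative for the hyperbolic metric,
unless the integral in {\rm(\ref{eq;final})} is included in the main term.
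\hfill\qed
\end{rem}

\end{document}
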